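# A Short Proof of PPAD-Completeness for Pure Approximate Nash Equilibria in Lipschitz Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A game is $\lambda$-Lipschitz if no player, by switching actions, can move another player's payoff by more than $\lambda$. Goldberg and Katzman proved that finding a pure $\epsilon$-approximate Nash equilibrium of an $n$-player $\lambda$-Lipschitz polymatrix game is PPAD-complete, for some constant $\epsilon$ and $\lambda=\Theta(n^{-\alpha})$ with $2/3<\alpha<1$. Most of their proof is a three-stage conversion of a mixed equilibrium into a pure one, analyzed once for two actions and again for more. We replace it with one greedy loop, whose analysis takes a few lines for any number of actions. The shorter proof covers all $1/2<\alpha<1$. It also gives containment in PPAD throughout the existence range of Azrieli and Shmaya, up to a constant factor, which answers a question of Goldberg and Katzman.

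## 1 Introduction

Every finite game has a Nash equilibrium in mixed strategies, but it need not have even an approximate one in pure strategies. The situation improves when each player has little influence on the others. Azrieli and Shmaya [AS13] proved that a $\lambda$-Lipschitz game with $n$ players and $m$ actions has a pure $\epsilon$-approximate equilibrium once $\epsilon\geq\lambda\sqrt{8n\ln(2mn)}$. Their proof samples a pure profile from a mixed equilibrium.

Goldberg and Katzman [GK22] showed that the associated search problem is PPAD-complete for polymatrix games, for suitable $\epsilon$ and $\lambda$. The long part of their argument is containment in PPAD, because a reduction must be deterministic and so cannot sample.

In this paper we remove the sampling in a simpler way. We keep one weight for each of the $2mn$ ways in which a payoff can drift up or down. The players then commit to actions one by one, each choosing so that the total weight does not increase. No weight can become large, and therefore no payoff can drift far.

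### 1.1 Background, Related Work

#### Lipschitz Games

The sampling argument of [AS13] follows Kalai [Kal04]. Azrieli and Shmaya also turn an arbitrary game into a Lipschitz one by replacing each player with a population. That construction is used in [GK21] for query lower bounds and in [GK22] for PPAD-hardness.

The closest work is [GK22], and we know of no other proof of its main theorem. Our comparisons and numbering refer to its arXiv version. It obtains containment for $\epsilon\geq6\lambda\sqrt[3]{n^2m\log3m}$, and asks whether this can be extended to $\epsilon=\Omega(\lambda\sqrt{n\log n})$.

#### Polymatrix Games

Finding a mixed equilibrium of a polymatrix game is in PPAD. This is implicit in Howson [How72] and explicit in [FHHH24]. Rubinstein [Rub18] proved PPAD-hardness for some constant approximation error. Deligkas, Fearnley, Hollender and Melissourgos [DFHM24] identified the exact constant for well-supported equilibria of binary-action games.

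#### Derandomization

Our rounding rule applies a known technique, the method of pessimistic estimators [Spe77, Rag88], in the multiplicative form used by Young [You95]. The analysis of a product $\prod_k(1+x_k)$ through the inequality $\ln(1+x)\geq x-x^2$ is taken from game-theoretic probability [SV01] and the Prod algorithm [CMS07]. Keeping such a process bounded in order to derandomize is also the theme of [MT14]. We prove what we need of this technique from scratch.

### 1.2 Our Contributions

The containment proof of [GK22] has three stages:

1. A mixed equilibrium is made well supported.
2. The players are rounded in turn against a quadratic potential. For two actions, the potential is a sum of squares over a growing set of nearly indifferent players. For more actions, it is a sum of variances over recursively defined sets of actions.
3. The players left with large regret are counted and moved to best responses, and the effect on everyone else is bounded.

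We keep the idea of rounding players in turn so that a linear term is non-positive, but we change the potential. A sum of squares controls the error of a typical player, whereas a sum of products controls the error of every player. The growing sets, the variance calculations, the third stage and the separate treatment of $m>2$ all become unnecessary. Our Lemma 3.3 takes the place of Lemma 3.4 and Section 4 of [GK22].

The hardness reduction of [GK22] is already short and we claim no new idea for it. We include it in full, for every $m$ and every admissible $\lambda$.

We use no lemma of [GK22]. Like that paper, we take as given the containment and hardness of finding *mixed* equilibria of *unrestricted* polymatrix games. Starting from an exact mixed equilibrium is convenient, but Section 4 shows that an approximate one, as used in [GK22], also suffices.

## 2 Preliminaries

Write $[n]=\{1,\dots,n\}$. The letters $i,k\in[n]$ denote players and $j,b\in[m]$ denote actions. Throughout,
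$$\ell=\lceil\log_2(2mn)\rceil .$$

### 2.1 Basic Game Theoretic and Complexity Concepts

**Profiles and payoffs.** A pure profile $\mathbf a\in[m]^n$ gives player $i$ a payoff $u_i(\mathbf a)\in[0,1]$. In a mixed profile $\mathbf p$, each player $i$ independently plays $j$ with probability $p_i(j)$, and payoffs are expectations. The *support* of $p_i$ is the set of actions with positive probability. We write $(j,\mathbf p_{-i})$ for $\mathbf p$ with $p_i$ replaced by the action $j$.

**Definition 1 (Equilibria).** A profile $\mathbf p$ is

- an *$\epsilon$-approximate Nash equilibrium* ($\epsilon$-ANE) if $u_i(j,\mathbf p_{-i})\leq u_i(\mathbf p)+\epsilon$ for all $i,j$;
- an *$\epsilon$-well-supported Nash equilibrium* ($\epsilon$-WSNE) if $u_i(j,\mathbf p_{-i})\leq u_i(b,\mathbf p_{-i})+\epsilon$ for all $i,j$ and all $b$ in the support of $p_i$;
- an *$\epsilon$-PNE* if it is a pure $\epsilon$-ANE.

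An exact Nash equilibrium is a $0$-WSNE.

**The class PPAD.** A search problem is in PPAD if it reduces in polynomial time to End of Line [Pap94]. We need only that such reductions compose.

### 2.2 Lipschitz Polymatrix Games

**Definition 2 (Lipschitz Games).** A game is *$\lambda$-Lipschitz* if $|u_i(\mathbf a)-u_i(\mathbf a')|\leq\lambda$ whenever $\mathbf a$ and $\mathbf a'$ differ only in the action of one player $k\neq i$. A pair of profiles violating this is a *witness*.

**Remark 1.** Fix $i,j$ and a sign, and let $f(\mathbf q)=\pm u_i(j,\mathbf q_{-i})$. For every mixed profile $\mathbf q$ and player $k$,
$$\sum_{b\in[m]}q_k(b)\,\bigl(f(b,\mathbf q_{-k})-f(\mathbf q)\bigr)=0. \tag{1}$$
If the game is $\lambda$-Lipschitz, then for every action $b$ we also have
$$|f(b,\mathbf q_{-k})-f(\mathbf q)|\leq\lambda . \tag{2}$$
Indeed, this difference is zero when $k=i$. Otherwise it is an average of differences bounded in Definition 2.

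**Definition 3 (Polymatrix Games).** A *polymatrix game* is given by rational numbers $\beta_{i,k}(j,b)$ for $i\neq k$, and has payoffs $u_i(\mathbf a)=\sum_{k\neq i}\beta_{i,k}(a_i,a_k)$.

**Remark 2.** In a polymatrix game, $u_i(j,\mathbf q_{-i})=\sum_{k\neq i}\sum_bq_k(b)\beta_{i,k}(j,b)$ can be evaluated exactly in polynomial time. Witnesses are also easy to find. Choose $i,k,j,b,b'$ to maximize $\beta_{i,k}(j,b)-\beta_{i,k}(j,b')$. Let $i$ play $j$, let $k$ play $b$ or $b'$, and let everyone else play $1$. These two profiles form a witness whenever the game is not $\lambda$-Lipschitz.

**Definition 4 ([GK22]).** An instance of $(m,\epsilon,\lambda)$-PureLPG is a polymatrix game with $n$ players and $m$ actions. A solution is an $\epsilon(n)$-PNE, or a witness that the game is not $\lambda(n)$-Lipschitz.

**Remark 3.** We take $m$ to be constant, and $\epsilon(n)$ to be a positive rational computable in time polynomial in $n$. Our reductions never evaluate $\lambda$. As is implicit in [GK22], instances have at least $n_0$ players, for a sufficiently large constant $n_0$ depending on the parameters. Some such convention is needed, since an asymptotic bound on $\lambda$ does not exclude small games with no solution, such as matching pennies.

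We rely on two published theorems.

**Theorem 2.1 ([How72, FHHH24]).** *Every polymatrix game has an exact Nash equilibrium with rational probabilities, and the problem of finding one is in PPAD.*

**Theorem 2.2 ([Rub18, DFHM24]).** *There is a rational constant $\epsilon_0>0$ for which finding an $\epsilon_0$-WSNE of a binary-action polymatrix game with payoffs in $[0,1]$ is PPAD-hard. By [DFHM24], any rational $\epsilon_0\in(0,1/3)$ has this property.*

## 3 Results

**Theorem 3.1 (Main Result).** *Let $\epsilon_0$ be as in Theorem 2.2, and fix constants $m\geq2$ and $\alpha\in(\frac12,1)$. Then $(m,\epsilon_0,\lambda)$-PureLPG is PPAD-complete for every function $\lambda(n)=\Theta(n^{-\alpha})$.*

The main theorem of [GK22] is the case $\alpha=3/4$, which is extended there to $\alpha\in(\frac23,1)$. We prove containment first and then hardness.

### 3.1 Containment in PPAD

**Theorem 3.2.** *If $\epsilon(n)\geq4\lambda(n)\sqrt{n\ell}$ for all large $n$, then $(m,\epsilon,\lambda)$-PureLPG is in PPAD.*

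The proof rests on the following lemma, which applies to any mixed profile.

**Lemma 3.3 (Rounding).** *There is a deterministic polynomial-time algorithm that takes a polymatrix game, a rational mixed profile $\mathbf p$ and a rational $\epsilon>0$, and returns a pure profile $\mathbf a$ with each $a_k$ in the support of $p_k$. If the game is $\lambda$-Lipschitz, $n\geq4\ell$ and $\epsilon\geq4\lambda\sqrt{n\ell}$, then*
$$|u_i(j,\mathbf a_{-i})-u_i(j,\mathbf p_{-i})|\leq\epsilon/2\qquad\text{for all }i,j.$$

*Proof.* Let $\eta=4\ell/\epsilon$, and let $f$ range over the $2mn$ functions $\mathbf q\mapsto\pm u_i(j,\mathbf q_{-i})$. Start with $\mathbf q=\mathbf p$ and a weight $w_f=1$ for each $f$. For $k=1,\dots,n$:

1. Put $x_{f,k}(b)=\eta\,\bigl(f(b,\mathbf q_{-k})-f(\mathbf q)\bigr)$ for every $f$ and $b$.
2. Let $a_k$ minimize $\sum_fw_f\,x_{f,k}(b)$ over the actions $b$ in the support of $p_k$.
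3. Multiply each $w_f$ by $1+x_{f,k}(a_k)$, and replace $q_k$ by the action $a_k$.

Each entry of $\mathbf q$ is always $0$, $1$ or an entry of $\mathbf p$, so each $x_{f,k}(b)$ is a rational of polynomial length. Each weight is a product of at most $n$ factors of polynomial length. The algorithm therefore runs in polynomial time with exact arithmetic.

At the start of round $k$ we have $q_k=p_k$. By (1), the sum in step 2 has mean zero when $b$ is drawn from $p_k$, so its minimum is at most zero. That minimum is exactly the change in $\sum_fw_f$ during the round. Hence the total weight never exceeds $2mn$.

By (2) and the hypotheses,
$$|x_{f,k}(b)|\leq\eta\lambda\leq\sqrt{\ell/n}\leq\tfrac12 .$$
So all weights stay positive, and each of them ends at most $2mn$.

Now fix $f$ and write $x_k=x_{f,k}(a_k)$. For $|x|\leq\frac12$ we have $x\leq\ln(1+x)+x^2$. (The right side minus the left vanishes at $0$, and its derivative $x(1+2x)/(1+x)$ has the sign of $x$ for $x>-\frac12$.) The sum of the $x_k$ telescopes, so with $w_f$ denoting the final weight,
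$$\eta\,\bigl(f(\mathbf a)-f(\mathbf p)\bigr)=\sum_{k=1}^nx_k\;\leq\;\ln w_f+\sum_{k=1}^nx_k^2\;\leq\;\ln(2mn)+\ell\;\leq\;2\ell .$$
Thus $f(\mathbf a)-f(\mathbf p)\leq2\ell/\eta=\epsilon/2$. Taking both signs proves the lemma. ∎

*Proof of Theorem 3.2.* We reduce to the problem of Theorem 2.1 on the same game. Given an exact equilibrium $\mathbf p$, compute $\mathbf a$ by Lemma 3.3, noting that $n\geq4\ell$ for large $n$. Each $a_i$ lies in the support of $p_i$, and so is a best response to $\mathbf p_{-i}$. If the game is $\lambda$-Lipschitz then, as in [AS13], for all $i,j$,
$$u_i(j,\mathbf a_{-i})\;\leq\;u_i(j,\mathbf p_{-i})+\frac\epsilon2\;\leq\;u_i(a_i,\mathbf p_{-i})+\frac\epsilon2\;\leq\;u_i(\mathbf a)+\epsilon . \tag{3}$$
Output $\mathbf a$ if it is an $\epsilon$-PNE. If it is not, then (3) shows that the game is not $\lambda$-Lipschitz, and we output the witness from Remark 2. ∎

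### 3.2 Hardness for PPAD

#### The Induced Population Game

We use the construction of [AS13, GK22], with a scale factor and duplicate actions built in. For $j\in[m]$ write $\bar j=\min(j,2)$.

**Definition 5.** Let $G$ be an $n$-player binary-action polymatrix game, let $L$ be a positive integer, and let $s\in(0,1]$ be rational. The *population game* $G'$ is the $m$-action polymatrix game with players $(i,t)\in[n]\times[L]$ and
$$\beta'_{(i,t),(k,t')}(j,b)=\begin{cases}\dfrac sL\,\beta_{i,k}(\bar j,\bar b)&\text{if }i\neq k,\\[4pt]0&\text{if }i=k.\end{cases}$$

A pure profile $\mathbf a$ of $G'$ induces a mixed profile $\mathbf p$ of $G$, in which $p_k$ is the empirical distribution of $\bar a_{(k,1)},\dots,\bar a_{(k,L)}$. Summing over opponents gives
$$u'_{(i,t)}(j,\mathbf a_{-(i,t)})=s\,u_i(\bar j,\mathbf p_{-i}). \tag{4}$$
In particular, the payoffs of $G'$ lie in $[0,1]$. A deviation by one player of $G'$ moves probability at most $1/L$ within a single $p_k$. Since $u_i$ takes values in $[0,1]$, it follows from (4) that $G'$ is $(s/L)$-Lipschitz.

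#### Proof of Hardness

**Theorem 3.4.** *Fix $m\geq2$ and $\alpha<1$. If $\epsilon(n)\leq\epsilon_0$ and $\lambda(n)=\Omega(\epsilon(n)\,n^{-\alpha})$, then $(m,\epsilon,\lambda)$-PureLPG is PPAD-hard.*

*Proof.* Let $G$ be an $n$-player instance of the problem in Theorem 2.2. By adding isolated players, we may assume that $n$ exceeds any given constant. Fix a positive integer $d$ with $d/(d+1)>\alpha$, and put
$$L=n^d,\qquad N=nL,\qquad s=\epsilon(N)/\epsilon_0 .$$
The population game $G'$ has $N$ players and can be built in polynomial time. For large $n$,
$$\frac sL=\frac{\epsilon(N)}{\epsilon_0}\,N^{-d/(d+1)}\leq\lambda(N).$$
So $G'$ has no witness, and any solution is an $\epsilon(N)$-PNE $\mathbf a$. Let $\mathbf p$ be the induced profile of $G$. Every action in the support of $p_i$ equals $\bar a_{(i,t)}$ for some $t$. By (4), its payoff against $\mathbf p_{-i}$ is within $\epsilon(N)/s=\epsilon_0$ of the best possible. Hence $\mathbf p$ is an $\epsilon_0$-WSNE of $G$. ∎

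*Proof of Theorem 3.1.* Since $\alpha>\frac12$, we have $\lambda(n)\sqrt{n\ell}\to0$, and Theorem 3.2 gives containment. Since $\alpha<1$, Theorem 3.4 gives hardness. ∎

The same two theorems also cover a varying $\epsilon$, as in Corollary 3.6 of [GK22].

**Corollary 3.5.** *Fix $m\geq2$ and $\alpha\in(\frac12,1)$. If $\epsilon(n)\leq\epsilon_0$ and $\lambda(n)=\Theta(\epsilon(n)\,n^{-\alpha})$, then $(m,\epsilon,\lambda)$-PureLPG is PPAD-complete.*

## 4 Upper Bound from Approximate Equilibria

The proof of Theorem 3.1 is now complete. This section shows that it does not depend on the exactness in Theorem 2.1. It is enough to know, as in [GK22], that finding an ANE with inverse-polynomial error is in PPAD [DGP09, DFP06]. The link is a standard truncation.

**Lemma 4.1.** *Let $0<\tau\leq1/m$ and let $\mathbf p$ be a $\tau^2$-ANE. If every player transfers each probability smaller than $\tau$ to their most likely action, the result is a $3mn\tau$-WSNE.*

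*Proof.* Each action remaining in the support of player $i$ had probability at least $\tau$ in $\mathbf p$. Its payoff against $\mathbf p_{-i}$ is within $\tau$ of the best, since otherwise $i$ could gain more than $\tau^2$ by deviating. The players move at most $mn\tau$ probability in total, so each $u_i(j,\cdot)$ changes by at most $mn\tau$. The new gap is at most $\tau+2mn\tau\leq3mn\tau$. ∎

For $1/\mathrm{poly}(n)\leq\epsilon\leq1$, take $\tau=\epsilon/(6mn)$ to get an $(\epsilon/2)$-WSNE, and apply Lemma 3.3 to it with $\epsilon/2$ in place of $\epsilon$. The three inequalities in (3) now lose $\epsilon/4$, $\epsilon/2$ and $\epsilon/4$. This gives containment whenever $\epsilon\geq8\lambda\sqrt{n\ell}$, which suffices for Theorem 3.1.

**Remark 4.** Lemma 3.3 uses the polymatrix form only to evaluate $f$. Like the rounding of [GK22], it therefore applies to any class of Lipschitz games whose expected payoffs can be computed deterministically in polynomial time.

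## 5 Discussion

The condition $\epsilon\geq4\lambda\sqrt{n\ell}$ in Theorem 3.2 is within a constant factor of the existence bound of [AS13]. So the exponent $2/3$ in [GK22] comes from the rounding method, and does not reflect an obstacle to derandomization.

For two actions, the constant in Theorem 3.1 cannot be raised above $1/3$ unless PPAD is solvable in polynomial time. A $\frac13$-WSNE of a binary-action polymatrix game can be found in polynomial time [DFHM24]. For rational $\epsilon>\frac13$ and $\alpha>\frac12$, rounding it by Lemma 3.3 with parameter $\epsilon-\frac13$ gives an $\epsilon$-PNE of any $\lambda$-Lipschitz instance, by the argument of (3).

The interval $(\frac12,1)$ has natural endpoints. If $\lambda\leq\epsilon/(2n)$, one round of simultaneous best responses produces an $\epsilon$-PNE [AS13]. At $\lambda=\Theta(n^{-1/2})$, general Lipschitz games can fail to have an $\epsilon$-PNE for some constant $\epsilon$ [AS13]. For constant $\epsilon$, our argument does not address polymatrix games with $\lambda$ between the orders $(n\log n)^{-1/2}$ and $n^{-1/2}$.

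## References

[AS13] Y. Azrieli and E. Shmaya. Lipschitz games. *Mathematics of Operations Research* 38(2), 2013. arXiv:1107.1520.

[CMS07] N. Cesa-Bianchi, Y. Mansour and G. Stoltz. Improved second-order bounds for prediction with expert advice. *Machine Learning* 66, 2007.

[DFHM24] A. Deligkas, J. Fearnley, A. Hollender and T. Melissourgos. Pure-Circuit: Tight inapproximability for PPAD. *Journal of the ACM* 71(5), Article 31, 2024. arXiv:2209.15149.

[DFP06] C. Daskalakis, A. Fabrikant and C. H. Papadimitriou. The game world is flat: The complexity of Nash equilibria in succinct games. *ICALP*, 2006.

[DGP09] C. Daskalakis, P. W. Goldberg and C. H. Papadimitriou. The complexity of computing a Nash equilibrium. *SIAM Journal on Computing* 39(1), 2009.

[FHHH24] A. Filos-Ratsikas, K. A. Hansen, K. Høgh and A. Hollender. PPAD-membership for problems with exact rational solutions: A general approach via convex optimization. *STOC*, 2024. arXiv:2312.01237.

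[GK21] P. W. Goldberg and M. J. Katzman. Lower bounds for the query complexity of equilibria in Lipschitz games. arXiv:2107.03898, 2021.

[GK22] P. W. Goldberg and M. Katzman. PPAD-complete pure approximate Nash equilibria in Lipschitz games. arXiv:2207.09962, 2022. Journal version in *Theoretical Computer Science* 980, 114218, 2023.

[How72] J. T. Howson. Equilibria of polymatrix games. *Management Science* 18(5), 1972.

[Kal04] E. Kalai. Large robust games. *Econometrica* 72(6), 2004.

[MT14] K. Miyabe and A. Takemura. Derandomization in game-theoretic probability. arXiv:1402.5513, 2014.

[Pap94] C. H. Papadimitriou. On the complexity of the parity argument and other inefficient proofs of existence. *Journal of Computer and System Sciences* 48(3), 1994.

[Rag88] P. Raghavan. Probabilistic construction of deterministic algorithms: Approximating packing integer programs. *Journal of Computer and System Sciences* 37(2), 1988.

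[Rub18] A. Rubinstein. Inapproximability of Nash equilibrium. *SIAM Journal on Computing* 47(3), 2018.

[Spe77] J. Spencer. Balancing games. *Journal of Combinatorial Theory, Series B* 23(1), 1977.

[SV01] G. Shafer and V. Vovk. *Probability and Finance: It's Only a Game!* Wiley, 2001.

[You95] N. E. Young. Randomized rounding without solving the linear program. *SODA*, 1995.
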